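\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Single-Peaked Thresholds in Search Contests:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ozdenoren and Erkurt show that the acceptance threshold of a bounded search contest is single-peaked in the number of players. We give a short proof. At a fixed threshold, the gain from one more draw is a moment of a random variable minus a power of a constant, and the number of players appears only in the exponent. The derivative of such a function, divided by that power, is concave, and the theorem follows. The argument never differentiates the equilibrium, and it covers both the contest with recall at every finite depth and the two-draw contest without recall. As a by-product we answer a question of the same authors: with recall, the peak moves toward smaller fields as the cost-prize ratio rises.
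\end{abstract}

\noindent\textbf{Keywords:} Research tournaments, sequential search, comparative statics, rule of signs.

\noindent\textbf{JEL Codes:} C72, D83.

\section{Introduction}

A firm that builds prototypes for a design competition must decide when its best one is good enough. The arrival of another rival has an ambiguous effect on this decision. The prototype in hand becomes less likely to win, but so does the next one. \citet{OE2026} determine how the two effects balance when the number of attempts is bounded: as the field grows, the equilibrium standard first rises and then falls, with the rising phase possibly absent. This is their Theorem~1 for search with recall, and their Theorem~2 for two draws without recall.

We prove both theorems in full by a single argument. The idea is to hold the threshold fixed and let the field vary. A curve is single-peaked if, whenever it reaches a given height at two points, it lies strictly above that height between them. The equilibrium threshold reaches a given height exactly when, with everyone using that height as a threshold, a marginal player finds another draw worth its cost. So it is enough to show that a draw worth its cost in a small field and in a large field is worth strictly more than its cost in every field between.

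With the threshold fixed, each rival's behavior is fixed too. Against $n$ rivals the gain from the draw is then $\mathbb{E}[Z^n]-A^n$, where $A$ and $Z$ are the chances of beating one rival before and after the draw. The property we need holds for every function of this form, and proving it takes one derivative.

The same viewpoint locates the peak. With recall, it occurs at a smaller field when search is more costly or when more draws are allowed. \citet{OE2026} list the dependence on cost as an open question.

\paragraph{Related literature.} The contest with recall is the research tournament of \citet{Taylor1995}, who characterizes its equilibrium. The quantile formulation, the equilibrium equations, and the two theorems proved here are due to \citet{OE2026}. Their proof with recall derives a payoff identity, differentiates it implicitly, differentiates again at a critical point, and signs the result by the inequality $\ln(1/x)>2(1-x)/(1+x)$. Without recall they need a separate calculation, in which a range of candidate critical points is excluded by numerical estimates. Lemma~\ref{lem:three} below replaces all of these steps. Writing the indifference condition in terms of moments is also their idea: in their Proposition~9 they combine it with Lyapunov's inequality to treat free search without recall. \citet{BUT2026} obtain the single peak in a continuous-time model, and show that it moves toward smaller groups as the horizon grows. We know that paper only through the account in \citet{OE2026}; Remark~\ref{rem:poisson} applies our argument to the equation reported there.

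The device behind Lemma~\ref{lem:three} is classical. Alternately dividing by an exponential and differentiating is how \citet{Laguerre1883} extends Descartes' rule of signs to real exponents; see \citet{AlbouyFu2014} for a modern account. The lemma is an elementary instance of that rule, or of the variation-diminishing property in \citet{Karlin1968}, and we prove it directly. In contest theory, \citet{RyvkinDrugov2020} use related ideas to show that unimodal noise makes effort in a static tournament unimodal in the number of players. Our contribution is the observation that the search-contest theorems reduce to this device.

\paragraph{Roadmap.} After the model in Section~\ref{sec:model}, Section~\ref{sec:recall} treats search with recall and Section~\ref{sec:norecall} treats two draws without recall. Section~\ref{sec:conclusion} discusses the limits of the method. The appendix contains the proofs, which rely on no result from the works cited.

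\section{Model}\label{sec:model}

A prize $W$ goes to whichever of $N\geq2$ risk-neutral players submits the highest value. A player obtains values by sampling privately and independently from a common continuous distribution $F$. She pays $c>0$ for each draw, decides after each whether to go on, and is allowed at most $k$ draws, where $2\leq k<\infty$. With recall she submits her best draw, and without recall her last.

Only ranks matter, so we replace a draw $x$ by its quantile $F(x)$ and write $U$ for a uniform draw from $(0,1]$. Payoffs are measured in units of the prize. Throughout,
\[
\gamma=c/W\in(0,1/2), \qquad n=N-1,
\]
and a field size is \emph{admissible} if $2\leq N<1/\gamma$. In both contests that we study, a threshold strategy is one number $a\in[0,1]$: the player stops at the first draw of at least $a$, or when her draws run out. By an equilibrium we mean a symmetric Nash equilibrium in such strategies, with deviations to arbitrary stopping rules allowed.

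\section{Finite-Draw Contest with Recall}\label{sec:recall}

\subsection{Equilibrium Condition}\label{sec:setup}

Let $H$ be the distribution function of the submission of a rival who uses threshold $a$, and put
\[
A=a^k, \qquad S=1+a+\cdots+a^{k-1}.
\]
For $u<a$ we have $H(u)=u^k$. For $u\geq a$, the submission exceeds $u$ exactly when some draw exceeds $u$ and all earlier draws are below $a$, so $1-H(u)=S(1-u)$. Thus on $[a,1]$ the function $H$ rises from $A$ to $1$ with slope $S$.

A submission $u$ wins with probability $H(u)^n$. A player who holds exactly $a$ and draws once more therefore raises her winning probability by
\begin{equation}\label{eq:g}
g(N,a)=\int_a^1\bigl(H(u)^n-A^n\bigr)\,du=\frac1S\int_A^1\bigl(v^n-A^n\bigr)\,dv .
\end{equation}
The formula makes sense for real $N\geq2$.\footnote{Evaluating the integral gives $(1-a)\bigl[(1-a^{kN})/(N(1-a^k))-a^{k(N-1)}\bigr]$, the function $g_k^R$ of \citet{OE2026}. We do not need this form.} Both factors on the right fall as $a$ rises, so $g(N,\cdot)$ decreases strictly and continuously from $1/N$ at $a=0$ to $0$ at $a=1$. For each real $N\in[2,1/\gamma]$ the equation $g(N,a)=\gamma$ thus has a unique root $a^*(N)$, and
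\begin{equation}\label{eq:sign}
a^*(N)-a \quad\text{has the same sign as}\quad g(N,a)-\gamma .
\end{equation}
The root lies in $(0,1)$ for admissible $N$ and equals $0$ at $N=1/\gamma$. It is continuous in $N$, because its graph $\{g=\gamma\}$ is a closed subset of the compact rectangle $[2,1/\gamma]\times[0,1]$.

\begin{lemma}\label{lem:eq}
For each admissible integer $N$, the contest with recall has exactly one equilibrium threshold, namely $a^*(N)$.
\end{lemma}

This is known \citep{Taylor1995,OE2026}, and its only role is to tie $a^*$ to the game. The appendix gives the usual one-step-ahead argument for completeness.

\subsection{The Single Peak}\label{sec:peak}

\begin{theorem}[\citealp{OE2026}, Theorem~1]\label{thm:recall}
For every $k\geq2$ and $\gamma\in(0,1/2)$ there is an admissible real number $N^\dagger$ such that $a^*$ increases strictly on $[2,N^\dagger]$ and decreases strictly on $[N^\dagger,1/\gamma)$. Along the admissible integers, once an entrant fails to raise the threshold, every later entrant strictly lowers it.
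\end{theorem}

To see why, fix $a\in(0,1)$ and let $Z=H(\max\{U,a\})$. Then \eqref{eq:g} reads
\begin{equation}\label{eq:moment}
g(N,a)=\mathbb{E}[Z^n]-A^n ,
\end{equation}
and neither $Z$ nor $A$ depends on $N$. A function of this form cannot dip between two positive values.

\begin{lemma}\label{lem:three}
Let $Z$ be a random variable and $A$ a constant, both with values in $(0,1]$, and let $\varphi(n)=\mathbb{E}[Z^n]-A^n$. If $0<n_1<n_2<n_3$ and $\varphi(n_1),\varphi(n_3)\geq\gamma>0$, then $\varphi(n_2)>\gamma$.
\end{lemma}

Since $\varphi(0)=0$, a dip would make $\varphi$ rise, fall, and rise again. But $A^{-n}\varphi'(n)$ is concave, so it cannot take the signs $+,-,+$ in that order. By \eqref{eq:sign} the equilibrium threshold has no dip either, which is the theorem.

\begin{remark}\label{rem:poisson}
As reported by \citet{OE2026}, equilibrium in the model of \citet{BUT2026} equates a positive constant to
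\[
\frac{\ln(1/A)}{1-A}\int_A^1\bigl(v^n-A^n\bigr)\,dv ,
\]
where $A\in(0,1)$ increases with the threshold. Both factors are strictly decreasing in $A$. At fixed $A$ the expression is a positive multiple of $\mathbb{E}[Z^n]-A^n$, with $Z$ uniform on $[A,1]$. Step~1 of the proof of Theorem~\ref{thm:recall} therefore applies, and shows that the threshold in that model is strictly quasiconcave in $N$ on any interval of interior equilibria.
\end{remark}

\subsection{Location of the Peak}

The next result is a supplement, and neither theorem depends on it.

\begin{proposition}\label{prop:peak}
In the contest with recall, an increase in $\gamma$ or in $k$ strictly lowers $N^\dagger$ if $N^\dagger>2$, and leaves it unchanged if $N^\dagger=2$. For fixed $k$, $N^\dagger\to\infty$ as $\gamma\downarrow0$.
\end{proposition}

The peak field size maximizes $g(\cdot,a)$ when $a$ is held at the peak threshold. By \eqref{eq:g} this maximizer depends only on $A$, the chance that a rival never reaches the threshold. A higher cost or a larger number of draws makes $A$ smaller. Stopping at the threshold then offers less safety to begin with, and fewer entrants are needed to use it up.

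\section{Two-Draw Contest without Recall}\label{sec:norecall}

Now let $k=2$, and suppose that a rejected draw is lost. A rival with threshold $a$ has $H(u)=au$ for $u<a$, and $1-H(u)=(1+a)(1-u)$ for $u\geq a$. Above the threshold this is the same function as with recall, and $H(a)=a^2$. The gain from redrawing at the threshold is therefore the gain with recall, less the expected loss from ending up below $a$:
\begin{equation}\label{eq:gtilde}
\tilde g(N,a)=\mathbb{E}\bigl[H(U)^n\bigr]-a^{2n}=g(N,a)-\frac nN\,a^{2n+1}.
\end{equation}
Here $g$ is \eqref{eq:g} at $k=2$, and the last term is $\int_0^a\bigl(a^{2n}-(au)^n\bigr)\,du$. Hence $\tilde g(N,\cdot)$ decreases strictly and continuously from $1/N$ to a negative value. Let $\tilde a(N)$ be the unique root of $\tilde g(N,a)=\gamma$ for $N\in[2,1/\gamma]$.

\begin{theorem}[\citealp{OE2026}, Theorem~2]\label{thm:norecall}
For every $\gamma\in(0,1/2)$, the conclusions of Theorem~\ref{thm:recall} hold with $\tilde a$ in place of $a^*$. At each admissible integer $N$, $\tilde a(N)$ is the unique equilibrium threshold of the two-draw contest without recall.
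\end{theorem}

No new argument is required. The middle expression in \eqref{eq:gtilde} has the form \eqref{eq:moment}, and Lemma~\ref{lem:three} allows $Z$ to fall below $A$.

\section{Conclusion}\label{sec:conclusion}

The single peak comes from two features of these contests. The marginal gain from search falls with the common threshold, and at a given threshold the field size is only an exponent. The particular distribution of a rival's submission plays no further part. The method does rely on a strategy being one number. With three or more draws and no recall, holding one threshold fixed leaves the others free to move with $N$, and our argument does not settle the shape in that case.

\appendix
\bigskip
\begin{center}
{\Large\bfseries Appendix}
\end{center}

\section{Proofs for Section~\ref{sec:recall}}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
Let the rivals use threshold $a$. For a player whose best draw is $m$, the net gain from drawing once more and then stopping is
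\[
\Delta(m)=\int_m^1\bigl(H(u)^n-H(m)^n\bigr)\,du-\gamma ,
\]
which is continuous and strictly decreasing in $m$. If $\Delta(m)>0$, continuing is strictly better than stopping. If $\Delta(m)\leq0$, stopping is optimal, by induction on the number of draws left: $\Delta$ is still nonpositive after the next draw, so it is optimal to stop then, and the net gain from continuing is exactly $\Delta(m)$. In particular, stopping is strictly better if $\Delta(m)<0$.

The first draw has full support, so $a$ is a best response to itself if and only if $\Delta>0$ on $(0,a)$ and $\Delta<0$ on $(a,1)$. This fails for $a=0$, where $\Delta(0)=1/N-\gamma>0$, and for $a=1$, where $\Delta(1)<0$. For $a\in(0,1)$ it is equivalent to $\Delta(a)=0$, that is, to $g(N,a)=\gamma$. The first draw is then worth taking, since drawing once and stopping pays $\Delta(0)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
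By dominated convergence, $\varphi$ is continuous on $[0,\infty)$, and it can be differentiated under the expectation for $n>0$ because $|z^n\ln z|\leq1/n$ on $(0,1]$. The function
\[
h(n)=A^{-n}\varphi'(n)=\ln(1/A)-\mathbb{E}\bigl[(Z/A)^n\ln(1/Z)\bigr]
\]
is concave, since $(Z/A)^n$ is convex in $n$ and $\ln(1/Z)\geq0$.

Suppose $\varphi(n_2)\leq\gamma$. As $\varphi(0)=0$, the mean value theorem on $[0,n_1]$, $[n_1,n_2]$, and $[n_2,n_3]$ gives points $m_1<m_2<m_3$ with $h(m_1)>0$, $h(m_2)\leq0$, and $h(m_3)\geq0$. This contradicts concavity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recall}]
\emph{Step 1: no dips.} Take admissible $N_1<N_2<N_3$ and fix $a=\min\{a^*(N_1),a^*(N_3)\}\in(0,1)$. By \eqref{eq:sign}, $g(N_1,a)$ and $g(N_3,a)$ are at least $\gamma$. By \eqref{eq:moment} and Lemma~\ref{lem:three}, $g(N_2,a)>\gamma$. By \eqref{eq:sign} again,
\begin{equation}\label{eq:qc}
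a^*(N_2)>\min\{a^*(N_1),\,a^*(N_3)\}.
\end{equation}

\emph{Step 2: the peak.} Let $N^\dagger$ maximize the continuous function $a^*$ on $[2,1/\gamma]$. It is admissible because $a^*(1/\gamma)=0<a^*(2)$. If $N$ is admissible and $N'$ lies strictly between $N$ and $N^\dagger$, then \eqref{eq:qc} gives $a^*(N)<a^*(N')\leq a^*(N^\dagger)$. This is the claimed strict monotonicity on both sides of $N^\dagger$. Finally, if $j$ and $j+2$ are admissible and $a^*(j+1)\leq a^*(j)$, then \eqref{eq:qc} forces $a^*(j+2)<a^*(j+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peak}]
\emph{Step 1: a condition for the peak.} Put $a=a^*(N^\dagger)$, $A=a^k$, and $L=\ln(1/A)>0$. By \eqref{eq:sign}, $g(N,a)\leq\gamma$ on $[2,1/\gamma]$, with equality at $N^\dagger<1/\gamma$. So $\partial g/\partial N\leq0$ at $(N^\dagger,a)$, with equality if $N^\dagger>2$. Differentiate \eqref{eq:g}, substitute $v=Ae^t$, and expand the exponentials:
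\[
S\,\frac{\partial g}{\partial N}
=A^N\Bigl[L(e^L-1)-\int_0^L(L-t)e^{Nt}\,dt\Bigr]
=-A^NL^3\,T(N,L),
\]
where
\[
T(N,L)=-\frac1{2L}+\frac{N-3}{6}+\sum_{j\geq2}\frac{N^j-j-2}{(j+2)!}\,L^{j-1}.
\]
Thus $T(N^\dagger,L)\geq0$, with equality if $N^\dagger>2$. Since $N^j\geq j+2$ for $N,j\geq2$, the function $T$ is strictly increasing in each argument on $[2,\infty)\times(0,\infty)$.

\emph{Step 2: comparison.} At fixed $A\in(0,1)$, the factor $S=(1-A)/(1-A^{1/k})$ is strictly increasing in $k$. Raising $\gamma$ or $k$ therefore strictly lowers $g-\gamma$ at fixed $(N,A)$. By \eqref{eq:sign} it strictly lowers $a^*(N)^k$ at every $N$ that remains admissible, and no new $N$ becomes admissible. So the new peak, at $N'$ say, has $L'>L$. If $N'>2$ and $N'\geq N^\dagger$, then $0=T(N',L')>T(N^\dagger,L)\geq0$, which is impossible. Hence $N'=2$ or $N'<N^\dagger$, and this proves the first claim.

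\emph{Step 3: low cost.} Since $g(2,\cdot)>0$ on $[0,1)$, we have $a^*(N^\dagger)\geq a^*(2)\to1$ as $\gamma\downarrow0$, and so $L\to0$. For any fixed $M\geq2$ we eventually have $T(M,L)<0\leq T(N^\dagger,L)$, and therefore $N^\dagger>M$.
\end{proof}

\section{Proofs for Section~\ref{sec:norecall}}

\begin{proof}[Proof of Theorem~\ref{thm:norecall}]
Exactly as in Section~\ref{sec:setup}, the pair $(\tilde g,\tilde a)$ satisfies \eqref{eq:sign}, and $\tilde a$ is continuous, lies in $(0,1)$ for admissible $N$, and vanishes at $1/\gamma$. For fixed $a\in(0,1)$, \eqref{eq:gtilde} gives \eqref{eq:moment} with $Z=H(U)$ and $A=a^2$. The proof of Theorem~\ref{thm:recall} uses no other property of the contest, so it applies unchanged.

For the equilibrium claim, the net gain from rejecting a first draw $m$ is now
\[
\Delta(m)=\mathbb{E}\bigl[H(U)^n\bigr]-H(m)^n-\gamma .
\]
It is continuous and strictly decreasing, and $\Delta(a)=\tilde g(N,a)-\gamma$. As in the second paragraph of the proof of Lemma~\ref{lem:eq}, $a$ is a best response to itself if and only if $\tilde g(N,a)=\gamma$. The first draw is again worth taking, because $\Delta(0)>0$.
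\end{proof}

\end{document}
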